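# Matsuki duality for Kac–Moody and loop groups: closure relations and sheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Matsuki duality on every parahoric flag variety of a reductive loop group, and on every flag variety of finite parabolic type of a symmetrizable Kac–Moody group. The duality reverses the closure order, determines which orbits meet, and lifts to an equivalence of equivariant derived categories. The proofs use $\mathbb P^1$-fibrations and no Morse theory.

## 1. Introduction

### 1.1. Setting

We treat two families of groups $G\subset\hat G$ together. Each has a compact involution $\delta$ of $G$, and a holomorphic involution $\theta$ of $\hat G$ that preserves $G$ and commutes with $\delta$.

**(KM)** $G$ is the simply connected complex Kac–Moody group of a symmetrizable generalized Cartan matrix, $\hat G$ is its positive completion, and $\delta$ is the standard compact involution. On Chevalley generators, $\theta(e_s)=\epsilon_se_{s^*}$ and $\theta(f_s)=\epsilon_sf_{s^*}$. Here $s\mapsto s^*$ is a diagram symmetry of order at most 2, and $\epsilon_s=\epsilon_{s^*}=\pm1$.

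**(L)** $\mathbf G$ is a connected reductive complex group, $G=\mathbf G(\mathbb C[t,t^{-1}])$ and $\hat G=\mathbf G(\mathbb C((t)))$. Given a compact conjugation $\delta_0$, an algebraic involution $\theta_0$ commuting with it, and $\epsilon=\pm1$, put
$$\delta(\gamma)(t)=\delta_0(\gamma(1/\bar t)),\qquad \theta(\gamma)(t)=\theta_0(\gamma(\epsilon t)).$$
We use a $\theta_0$-stable Borel subgroup $\mathbf B$, which exists by Steinberg's theorem, and the torus $\mathbf B\cap\delta_0\mathbf B$.

In both cases put
$$\sigma=\theta\delta,\qquad K=\hat G^\theta,\qquad G_{\mathbb R}=G^\sigma,\qquad K_c=K\cap G_{\mathbb R}.$$
Let $S$ be the set of simple reflections (the affine ones in case (L)). For $J\subset S$ of finite type, that is, generating a finite group, let $X_J=\hat G/\hat P_J$ be the partial flag variety with its analytic topology. Write $X=X_\emptyset$. In case (L), the $X_J$ include the affine flag variety $\mathrm{Fl}$ and the affine Grassmannian $\mathrm{Gr}$.

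### 1.2. Previous results

In finite dimensions the duality is due to Matsuki [M], and its sheaf version to Mirković–Uzawa–Vilonen [MUV]. For loop groups the following is known.

- Nadler [N] treated $\mathrm{Gr}$ with $\epsilon=1$. He found an order-reversing bijection between $K$-orbits and $G_{\mathbb R}$-orbits, characterized by the intersection being a single $K_c$-orbit.
- Chen–Nadler [CN] lifted that case to an equivalence of derived categories.
- Chen–Yi [CY1] constructed bijections for $\mathrm{Gr}$ and $\mathrm{Fl}$ with $\epsilon=\pm1$. Corresponding orbits meet in a single $K_c$-orbit and have the same equivariant local systems. Their main theorems do not address closure relations.

For the new cases of [CY1], the characterization by intersections and a derived equivalence are announced in [CY1, §1] as forthcoming work, using Morse theory; see also [C, Theorem 4.1]. To my knowledge that work has not appeared.

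For general Kac–Moody groups, double coset decompositions for involutions exchanging $B^+$ and $B^-$ are studied in [GHM]. I know of no Matsuki duality in indefinite type.

### 1.3. Results

**Theorem A.** *In cases (KM) and (L), let $J$ be of finite type. There is a poset $V_J$ indexing both the $K$-orbits $O_v$ and the $G_{\mathbb R}$-orbits $R_v$ on $X_J$, with the following properties.*

1. *$O_v\cap R_v$ is a single $K_c$-orbit.*
2. *For $u,v\in V_J$,*
$$u\le v\iff O_u\subset\overline{O_v}\iff R_v\subset\overline{R_u}\iff O_v\cap R_u\neq\emptyset .$$
3. *If $u<v$, then $O_v\cap R_u$ is not closed and contains infinitely many $K_c$-orbits. Hence (1) characterizes the bijection.*

Proposition 4 gives a recursion for the order.

Let $\Lambda$ be a commutative ring in which 2 is invertible. Let $\mathcal K_J$ be the derived category of $K$-equivariant complexes of $\Lambda$-modules on $X_J$ whose stalks vanish on all but finitely many orbits. Define $\mathcal R_J$ likewise for $G_{\mathbb R}$. Equivariance is defined by descent (§5). Consider the maps of quotient stacks
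$$K\backslash X_J\xleftarrow{\ p\ }K_c\backslash X_J\xrightarrow{\ q\ }G_{\mathbb R}\backslash X_J .$$

**Theorem B.** *The functor $\Upsilon_J=q_!p^*:\mathcal K_J\to\mathcal R_J$ is well defined and is an equivalence. It takes $*$-extensions from $O_v$ to $!$-extensions from $R_v$. It commutes with pullback and pushforward along $X\to X_J$. It restricts to an equivalence between the constructible subcategories, consisting of the objects with perfect stalks.*

For loop groups, Theorem A(2), A(3) and Theorem B are new outside the case $(\mathrm{Gr},\epsilon=1)$, and they hold at every parahoric level. In indefinite type the duality itself is new as well.

The analysis of $\mathbb P^1$-fibres follows Matsuki, Springer and Richardson–Springer [M, Sp, RS]. For $K$-orbits in loop groups it appears in [CY2]. The functor is modelled on [MUV, CN]. The additional ingredient is the combinatorial Lemma 5. It replaces transversality in Theorem A and the Morse flow in Theorem B.

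## 2. Standard facts

Let $B^\pm=TU^\pm$ be the opposite Borel subgroups of $G$ (Iwahori subgroups in case (L)). Write $B=B^+$ and $\hat B=T\hat U$, where $\hat U$ is pro-unipotent. Let $N$ be the usual monomial subgroup. In case (L) it is generated by $N_{\mathbf G}(T)$ and the cocharacters of $T$.

We have $N/T=W\rtimes\Omega$, where $(W,S)$ is a Coxeter system and $\Omega$ consists of the elements of length $\ell=0$. We regard the real roots $\Phi$ as elements of the free abelian group on the simple roots $\alpha_s$. The involution $\theta$ preserves $T,N,U^\pm,\hat U$ and $\Phi^+$. The involution $\delta$ exchanges $U^+$ with $U^-$, and $\mathfrak g_\alpha$ with $\mathfrak g_{-\alpha}$.

Write $G_c,T_c,N_c$ for the $\delta$-fixed subgroups. Let $T=T_c\times A$ be the polar decomposition, and put $Q^\pm=AU^\pm$ and $\hat Q=A\hat U$. We use the following facts; see [KP], [Ku, Chapters 6–7], [HKM] and [PS, Chapter 8].

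**(F1)** There are Iwasawa decompositions $G=G_c\times Q^+$ and $\hat G=G_c\times\hat Q$. Thus $X=G/B=G_c/T_c$. The root homomorphisms $\varphi_s:SL_2\to G$ intertwine $\delta$ with the involution defining $SU_2$.

**(F2)** The refined Bruhat and Birkhoff decompositions give
$$\hat G=\bigsqcup_{n\in N_c}\hat Qn\hat Q,\qquad G=\bigsqcup_{n\in N_c}Q^-nQ^+ .$$
We have $U^\pm wB=(U^\pm\cap wU^-w^{-1})wB$. The two resulting cells in $X$ meet only at $wB$, and the positive one is a $\hat U$-orbit. The group $U^+\cap wU^-w^{-1}$ is unipotent of dimension $\ell(w)$, and $\hat U\cap w\hat Uw^{-1}$ is pro-unipotent.

**(F3)** $X$ has the direct limit topology of its Schubert varieties, so each compact subset lies in a finite union of them. The group $G$ has its analytic ind-variety (Kac–Peterson) topology. The group $\hat G=G_c\times\hat Q$ is topologized using the inverse limit topology on $\hat U$. Group operations, involutions and actions are continuous in compact families. The map $G_c\to X$ is a principal $T_c$-bundle. The maps $U^-\times T\times U^+\to G$ and $U^-\to X$ are open embeddings.

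**(F4)** For $J$ of finite type, $\pi_J:X\to X_J$ is a locally trivial bundle whose fibre is a compact flag manifold. The group $\hat P_s$ is pro-algebraic with Levi factor $T\varphi_s(SL_2)$. Its pro-unipotent radical acts trivially on $\hat P_s/\hat B=\mathbb P^1$.

We call the fibres of $\pi_s$ *$s$-lines*, and put $\mathrm{sat}_s(Z)=\pi_s^{-1}\pi_s(Z)$. Since $\pi_s$ is open and closed, $\mathrm{sat}_s$ preserves open sets and commutes with closure.

## 3. Critical points and lines

For $g\in G_c$ put
$$\tau(g)=\theta(g)^{-1}g=\sigma(g)^{-1}g .$$
The fibres of $\tau$ are the cosets $K_cg$. For $t\in T_c$ we have $\tau(gt)=\theta(t)^{-1}\tau(g)t$. Call the orbits of this $T_c$-action *twisted classes*. They are compact, so all $K_c$-orbits in $X$ are closed. By properness the same holds in $X_J$.

Call $x=gB$, with $g\in G_c$, *critical* if $n=\tau(g)$ lies in $N_c$. Let $\{C_v\}_{v\in V}$ be the $K_c$-orbits of critical points. The index $v$ is determined by the twisted class of $n$. Put
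$$O_v=K\cdot C_v,\qquad R_v=G_{\mathbb R}\cdot C_v .$$

For $x=gB\in C_v$, let $w_v\in N/T$ be the image of $n$, and set
$$\theta_n=\mathrm{Ad}(n^{-1})\theta,\qquad \sigma_n=\mathrm{Ad}(n^{-1})\sigma=\theta_n\delta .$$
Conjugation by $g$ identifies the fixed groups of these involutions with $K$ and $G_{\mathbb R}$. On roots, $\theta_n$ acts by $\vartheta_v=w_v^{-1}\theta=\theta w_v$, and $\sigma_n$ acts by $-\vartheta_v$. In particular $\vartheta_v\alpha$ and $w_v\alpha$ have the same sign. Define
$$d(v)=\tfrac12\big(\ell(w_v)+\dim\ker(\vartheta_v+1\mid\operatorname{Lie}T)\big)\in\tfrac12\mathbb Z_{\ge0}.$$

**Lemma 1.**

(a) *For each $w$, the set of $n\in N_c$ over $w$ with $\theta(n)=n^{-1}$ is a finite union of twisted classes, each open in that set.*

(b) *The $O_v$ are pairwise distinct, the $R_v$ are pairwise distinct, and $O_v\cap R_v=C_v$.*

(c) *If $\ell(w_v)=0$, then $O_v=C_v$, so $O_v$ is closed.*

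*Proof.* (a) If $n$ lies in this set, the set equals $n\cdot\{t\in T_c:\theta_n(t)=t^{-1}\}$. The twisted classes correspond to the cosets of $\{\theta_n(t)^{-1}t: t\in T_c\}$, which is the identity component of this compact group.

(b) For $x=gB$ with $g\in G_c$, use (F2) to write $\tau(g)\in\hat Qn_1\hat Q$ and $\tau(g)\in Q^-n_2Q^+$. Let $\kappa(x)$ and $\varrho(x)$ be the twisted classes of $n_1$ and $n_2$.

If $kg=g'b$ with $k\in K$, $g'\in G_c$ and $b\in\hat B$, then $\tau(g)=\theta(b)^{-1}\tau(g')b$. Hence $\kappa$ is $K$-invariant. Likewise $\varrho$ is $G_{\mathbb R}$-invariant. On $C_v$ both equal the class that determines $v$, which proves distinctness.

If $x\in O_v\cap R_v$, then $\tau(g)B$ lies in both cells of $w_v$. So $\tau(g)\in w_vB\cap G_c\subset N_c$, and $x\in C_v$.

(c) Here $\hat Bw_v\hat B=w_v\hat B$, so every point of $O_v$ is critical. ∎

**Lemma 2.** *Let $L$ be an $s$-line containing a critical point, and let $\alpha=\alpha_s$. In a suitable coordinate $z$ on $L$, one of the following holds.*

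- ***Compact type.*** *$L\subset C_v$ and $\vartheta_v\alpha=\alpha$.*
- ***Real type.*** *$0\in C_{v'}$, $\infty\in C_{v''}$ and $\{|z|=1\}\subset C_v$, where $v'=v''$ is allowed. Moreover*
$$\mathbb C^\times\subset O_v,\qquad \{|z|<1\}\subset R_{v'},\qquad\{|z|>1\}\subset R_{v''}.$$
*Here $\vartheta_v\alpha=-\alpha$ and $\vartheta_{v'}=\vartheta_{v''}=\vartheta_vs$.*
- ***Complex type.*** *$0\in C_{v'}$ and $\infty\in C_v$. Moreover*
$$L\setminus\{0\}\subset O_v,\qquad L\setminus\{\infty\}\subset R_{v'}.$$
*Here $\vartheta_v\alpha<0$ and $\vartheta_{v'}=s\vartheta_vs$.*

*In the last two types, each primed index $u$ satisfies $\vartheta_u\alpha>0$ and $d(u)=d(v)-1$.*

*Proof.* Let $gB\in L$ be critical, with associated $n,w,\vartheta$, and put $\beta=\vartheta\alpha$. Translating by $g^{-1}$, we work on $\hat P_s/\hat B$ with the involutions $\theta_n,\sigma_n$.

Suppose $\beta=\pm\alpha$. Then $\theta_n$ induces an automorphism of $SL_2$ of order at most 2 that commutes with $\delta$. If it is trivial, then $SU_2$ is $\theta_n$-fixed and transitive on $L$, giving the compact type.

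Otherwise it is $\mathrm{Ad}(r)$, where $r\in SU_2$ normalizes the diagonal torus and $r^2=-1$. Choose a unitary coordinate in which $r$ acts by $z\mapsto-z$. The fixed groups of $\theta_n$ and $\sigma_n$ in $SL_2$ become $\mathbb C^\times$ and $SU(1,1)$, with intersection $U(1)$. They have the listed orbits. For $h\in SU_2$,
$$\tau(g\varphi_s(h))=n\,\varphi_s(r)\,\varphi_s(h^{-1}r^{-1}h).$$
The matrix $h^{-1}r^{-1}h$ is diagonal at $z=0,\infty$ and antidiagonal on $|z|=1$. So these points are critical. Their Weyl group elements are $w'$ and $w's$ respectively, where $w'$ is the image of $n\varphi_s(r)$.

Since $\mathrm{Ad}(r^{-1})\theta_n$ is trivial on $SL_2$, the involution $\vartheta_{v'}=w'^{-1}\theta$ fixes $\alpha$ and $\alpha^\vee$. Passing from $w'$ to $w's$ therefore raises both the length and the dimension of the $(-1)$-eigenspace by one.

Now suppose $\beta\ne\pm\alpha$. The point $gsB$ is also critical, with $w,\vartheta,\beta$ replaced by $\theta(s)ws$, $s\vartheta s$, $-s\beta$. So we may assume $\beta>0$. Put $gB=0$ and $gsB=\infty$. Since $w\alpha>0$ and $(ws)^{-1}\theta\alpha=s\beta>0$, the length increases by two from $0$ to $\infty$. The eigenspace dimension is unchanged.

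For $e\in\mathfrak g_\alpha$, the element $\exp(e+\theta_ne)$ of $\hat U\cap\theta_n\hat U$ is $\theta_n$-fixed. For $e\in\mathfrak g_{-\alpha}$, the element $\exp(e+\sigma_ne)$ is $\sigma_n$-fixed; it is defined in the finite-dimensional unipotent group $U'\cap\sigma_nU'$, where $U'=sU^+s^{-1}$. In both cases the second summand lies in $\mathfrak g_\beta$, which is in the pro-nilpotent radical of $\operatorname{Lie}\hat P_s$. So both elements act on the line as $\exp(e)$. This gives the two inclusions. ∎

We record one consequence of the proof. In the real and complex types, take $x=gB=0$, and let $\mathbb D$ be the cell $\{|z|<1\}$ or $\mathbb C$ respectively. The elements $g\exp(e+\sigma_ne)g^{-1}$, for $e\in\mathfrak g_{-\alpha}$, define a continuous map
$$\gamma:\mathbb D\to G_{\mathbb R},\qquad \gamma(z)x=z,\qquad \gamma(mz)=m\gamma(z)m^{-1}\quad(m\in K_{c,x}).\tag{1}$$

The indices occurring on such a line form an *$s$-class*. The $s$-lines through points of $C_v$ are all $K_c$-conjugate, so the $s$-classes partition $V$. Write $u\sim_sv$ for this equivalence relation.

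In the real and complex types, call $v$ the *top* of the class and $v',v''$ its *lower members*. Call $s$ a real or complex *descent* of $v$, and an *ascent* of the lower members. Thus $s$ is a descent of $v$ exactly when $w_v\alpha_s<0$, and $v$ has a descent exactly when $\ell(w_v)>0$.

For any $J\subset S$, *$J$-equivalence* is the equivalence relation generated by the $\sim_s$ with $s\in J$.

**Corollary 3.** *We have $\mathrm{sat}_s(O_v)=\bigcup_{u\sim_sv}O_u$ and $\mathrm{sat}_s(R_v)=\bigcup_{u\sim_sv}R_u$. Moreover $X=\bigsqcup_vO_v=\bigsqcup_vR_v$.*

*Proof.* The first assertion follows from Lemma 2 by equivariance. So $\bigcup O_v$ and $\bigcup R_v$ are stable under every $\mathrm{sat}_s$. Both contain the critical points $nB$, for $n\in N_c$. By the Bruhat decomposition, every point is joined to one of these by a chain of lines. ∎

In particular, every line is both a $K$-translate and a $G_{\mathbb R}$-translate of some line in Lemma 2.

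## 4. Proof of Theorem A

Define $u\le v$ to mean $O_u\subset\overline{O_v}$, and put $I(v)=\{u:u\le v\}$.

**Proposition 4.**

(a) *If $v$ has no descent, then $I(v)=\{v\}$. If $s$ is a descent of $v$ and $v'$ is a lower member of its $s$-class, then $I(v)$ is the union of the $s$-classes meeting $I(v')$.*

(b) *$I(v)$ is finite, and $d(u)<d(v)$ for $u\in I(v)\setminus\{v\}$. Also $\overline{O_v}=K_c\cdot Z_v$ for some compact set $Z_v$.*

(c) *$G_{\mathbb R}\cdot\overline{O_v}=\bigcup_{u\le v}R_u$, and this set is open.*

(d) *$R_v\subset\overline{R_u}$ if and only if $u\le v$.*

*Proof.* The "only if" part of (d) follows from (c). We prove the rest by induction on $d(v)$.

Suppose $v$ has no descent. By Lemma 1(c), it suffices to show that $R_v$ is open. By (F3), $U^-w_vTU^+$ is open in $G$, and the $N_c$-component is continuous on it. By Corollary 3, $R_v$ is a fibre of $\varrho$. So Lemma 1(a) shows that it is open.

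Otherwise take $s$ and $v'$ as in (a). By Lemma 2, $O_v$ is dense in $\mathrm{sat}_s(O_{v'})$. Hence
$$\overline{O_v}=\mathrm{sat}_s(\overline{O_{v'}}).$$
This gives (a) and finiteness. Since $\mathrm{sat}_s$ commutes with the group actions, it also gives (c), and we may take $Z_v=\mathrm{sat}_s(Z_{v'})$.

Let $u\le v$, and choose $u'$ with $u\sim_su'\le v'$. Then
$$d(u)\le d(u')+1\le d(v')+1=d(v).$$
Equality forces $u'=v'$ and then $u=v$. This proves (b).

The closed set $\mathrm{sat}_s(\overline{R_u})$ contains $R_{u'}$, so it contains $R_{v'}$ by induction. Thus $\overline{R_u}$ meets the $s$-line through a point of $C_{v'}$. By Lemma 2, a closed $G_{\mathbb R}$-stable set meeting this line contains $R_v$. This proves (d). ∎

**Lemma 5.** *If $u<v$ and $v$ has no complex descent, then some descent of $v$ is an ascent of $u$.*

*Proof.* Let $J$ be the set of descents of $v$, and let $\Phi_J$ be the set of real roots in the span of the $\alpha_s$ with $s\in J$.

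We have $\vartheta_v\alpha_s=-\alpha_s$ for $s\in J$. For $s\notin J$, the root $\vartheta_v\alpha_s$ is positive, and it lies outside $\Phi_J$ because $\vartheta_v$ preserves $\Phi_J$. By linearity, $\vartheta_v$ preserves $\Phi^+\setminus\Phi_J$. So does $W_J$.

If $v_1$ is $J$-equivalent to $v$, then $\vartheta_{v_1}\in W_J\vartheta_vW_J$ by Lemma 2. Hence all descents of $v_1$ lie in $J$. Proposition 4(a) and induction on $d(v_1)$ show that every element of $I(v_1)$ is $J$-equivalent to $v$. In particular $u$ is.

If $s$ is not an ascent of $u$, then $O_u$ is dense in $\mathrm{sat}_s(O_u)$, so $I(u)$ is a union of $s$-classes. If this held for every $s\in J$, we would have $v\in I(u)$. That contradicts $u<v$. ∎

**Proposition 6.** *If $u<v$, then $Z=O_v\cap R_u$ is nonempty and not closed.*

*Proof.* Induct on $d(v)$. By Lemma 5, choose a descent $s$ of $v$ that is complex for $v$ or is an ascent of $u$. Let $v'$ be a lower member of the $s$-class of $v$, and choose $u'$ with $u\sim_su'\le v'$. If $s$ is a descent of $u$, we may take $u'$ to be a lower member, since lower members lie below the top.

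By induction, or by Lemma 1 if $u'=v'$, the set $Z'=O_{v'}\cap R_{u'}$ is nonempty. Let $x\in Z'$, and let $L$ be its $s$-line. The complement of $L\cap O_v$ in $L$ consists of $x$ and at most one other point.

If $s$ is not a descent of $u$, then $L\cap R_u$ is nonempty and open in $L$. So $L\cap Z$ is a nonempty proper open subset of $L$, and we are done.

Otherwise $s$ is a descent of $u$ and a complex descent of $v$. Then $L\cap O_v=L\setminus\{x\}$ contains the nonempty set $L\cap R_u$. Hence $Z\neq\emptyset$ and $Z'\subset\mathrm{sat}_s(Z)$.

Suppose $Z$ is closed. Let $x_1\in\overline{Z'}\subset\mathrm{sat}_s(Z)$, and let $L_1$ be its $s$-line. Corollary 3 and Proposition 4 give $x_1\in O_{v'}$ and $x_1\in R_{u'}\cup R_u$. If $x_1\in R_u$, then
$$L_1\cap Z=(L_1\cap R_u)\setminus\{x_1\}$$
is empty or a punctured circle. This is impossible, because $L_1\cap Z$ is nonempty and closed. So $x_1\in Z'$, and $Z'$ is closed. But $u'<v'$, since $u'=v'$ would give $u=v$. This contradicts the induction hypothesis. ∎

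*Proof of Theorem A.* For $J=\emptyset$, combine Lemma 1, Corollary 3 and Propositions 4 and 6. The implication $O_v\cap R_u\ne\emptyset\Rightarrow u\le v$ comes from Proposition 4(c). Since $K_c$-orbits are closed, a non-closed $K_c$-stable set contains infinitely many of them.

For general $J$, let $V_J$ be the set of $J$-equivalence classes. Each class is finite, by Lemma 1(a) and the finiteness of $W_J$. Any two points in a fibre of $\pi_J$ are joined by a chain of $s$-lines with $s\in J$. So by Corollary 3 the orbits on $X_J$ are indexed by $b\in V_J$, with
$$\pi_J^{-1}(O_b)=\bigcup_{v\in b}O_v,\qquad \pi_J^{-1}(R_b)=\bigcup_{v\in b}R_v .$$
Put $a\le b$ if $u\le v$ for some $u\in a$ and $v\in b$. Since $\pi_J^{-1}$ commutes with closure, (2) follows from the case $J=\emptyset$. In particular $\le$ is a preorder.

Choose $v\in b$ with $d(v)$ minimal. Any $y\in O_b\cap R_a$ lifts to a point of $O_v$. That point lies in some $R_u$ with $u\in a$ and $u\le v$. If $a=b$, minimality gives $u=v$, so $O_b\cap R_b=\pi_J(C_v)$. This proves (1). If $a\neq b$, we get $\min_ad<\min_bd$, so $\le$ is antisymmetric.

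Finally let $a<b$. Keep this $v$, and choose $u$ maximal in $a\cap I(v)$. Then
$$O_v\cap R_u=\overline{O_v}\cap\overline{R_u}\cap\pi_J^{-1}(O_b\cap R_a).$$
By Proposition 6, $O_b\cap R_a$ is not closed. This proves (3). ∎

## 5. Construction of the functor

### 5.1. Conventions

Quotients are stacks on compact Hausdorff spaces, with finite jointly surjective families as covers. For a stack $\mathcal X$, let $\mathsf D(\mathcal X)$ be the limit of the derived $\infty$-categories $\mathsf D(\Sigma,\Lambda)$ over profinite sets $\Sigma\to\mathcal X$ [HM, §§3.5, 4.8].

This category is presentable and satisfies descent. An object vanishes if all its stalks do. For a finite-dimensional locally compact Hausdorff space it is the usual unbounded derived category. For the quotient of such a space by a Lie group it is the usual equivariant derived category. We use this definition throughout, and do not use the placid ind-scheme model of [CY2].

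Call a map $f$ *tame* if its base change to each profinite set is a locally compact Hausdorff space, with fibres of bounded cohomological dimension. This can be checked after a cover, since a quotient of a locally compact Hausdorff space by a proper equivalence relation is again such a space.

For tame $f$, proper base change glues the classical functors into a colimit-preserving functor $f_!$. Composition, base change, the projection formula and excision hold because they hold over each profinite set.

We also use homotopy invariance.

**(H)** *If, after a cover of its target, $f$ is a projection with contractible fibre, then $f^*$ is fully faithful. Consequently, dividing an acting group by a contractible normal subgroup $\Gamma$ that acts trivially does not change $\mathsf D$.*

Indeed, the first statement holds for the fibre $[0,1]$ by proper base change. So $\mathrm{RHom}$ between pullbacks is homotopy invariant in the fibre, and descent gives the general case. For the second statement, apply the first to the section $Z\to Z\times B\Gamma$ and use descent again.

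### 5.2. A single orbit

**Lemma 7.** *Let $x\in C_v$ and $M=K_{c,x}$.*

(a) *For $H=K_c$, $K$ or $G_{\mathbb R}$, we have $H\backslash(H\cdot x)=BH_x$.*

(b) *$K_x$ and $G_{\mathbb R,x}$ are semidirect products of $M$ with contractible normal subgroups. For $G_{\mathbb R,x}$ the normal subgroup is homeomorphic to some $\mathbb R^m$.*

(c) *Pullback followed by $!$-pushforward along $BK_x\leftarrow BM\to BG_{\mathbb R,x}$ is an equivalence $\Upsilon^v$. It preserves stalks up to shift.*

*Proof.* Write $x=g_0B$ and $n=\tau(g_0)$. Let $(\iota,Q)$ be $(\theta,\hat Q)$ for $H=K$, and $(\sigma,Q^+)$ for $H=G_{\mathbb R}$.

The group $\Gamma=Q\cap\iota_nQ$ is the semidirect product of $A$ and a pro-unipotent group, which is finite-dimensional when $\iota=\sigma$. Since $A$ acts with positive real weights, the exponential map of $\Gamma$ is a homeomorphism. The stabilizer $H_x$ is conjugate to $T_c^{\theta_n}\ltimes\Gamma^{\iota_n}$. This proves (b).

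For (a), we must lift any compact family of points of $H\cdot x$ to $H$, after a cover. First lift it to a family $g\in G_c$. By (F2) and (F3), the Bruhat or Birkhoff factors of $\tau(g)$ can be chosen continuously. The $N_c$-factor stays in the twisted class of $n$. After a further cover and right multiplication of $g$ by elements of $T_c$, we may assume it equals $n$.

For $H=K_c$ we now have $\tau(g)=n$, and $gg_0^{-1}$ is the lift. In the other cases,
$$\tau(g)=\iota(a_1)^{-1}na_2$$
with continuous $a_1,a_2\in Q$. Put $c=a_2a_1^{-1}$. The identity $\iota(\tau(g))=\tau(g)^{-1}$ gives $\iota_n(c)=c^{-1}$, so $c\in\Gamma$.

As in [N, CY1], we take a square root. In $\Gamma$ it is unique and continuous, so $\iota_n(c^{1/2})=c^{-1/2}$. Thus $a=c^{1/2}a_1$ satisfies $\tau(g)=\iota(a)^{-1}na$. The element $ga^{-1}g_0^{-1}$ is then $\iota$-fixed and sends $x$ to $gB$.

For (c), both pullbacks to $BM$ are equivalences, by (b) and (H). The map $f:BM\to BG_{\mathbb R,x}$ has fibre $\mathbb R^m$. So $f_!f^*$ is tensor product with a shifted rank-one local system, and $f_!$ is an equivalence. ∎

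### 5.3. Finite unions of orbits

Let $F\subset V$ be a finite lower set, meaning that $I(v)\subset F$ for all $v\in F$. By Proposition 4, $O_F=\bigcup_{v\in F}O_v$ is closed, $R_F=\bigcup_{v\in F}R_v$ is open, and $O_F\subset R_F$.

**Lemma 8.** *The map $q:K_c\backslash O_F\to G_{\mathbb R}\backslash R_F$ is tame.*

*Proof.* Write $O_F=K_c\cdot Z$ with $Z$ compact. Let $Y$ be the image under $\tau$ of the preimage of $Z$ in $G_c$. Then $Y$ is compact, and $\tau$ identifies $K_c\backslash O_F$ with $Y/T_c$.

After a cover, a map from a profinite set $\Sigma$ to the target is given by some $g:\Sigma\to G_c$. The fibre product is
$$K_c\backslash\{(\xi,h)\in\Sigma\times G_{\mathbb R}:\ hg(\xi)B\in O_F\}.$$
Write $hg(\xi)=g'a$ with $g'\in G_c$ and $a\in Q^+$. The condition $\sigma(h)=h$ is equivalent to $\tau(g')=\sigma(a)\tau(g(\xi))a^{-1}$, and $\tau(g')$ determines $K_cg'$. So the fibre product is the closed subspace
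$$\{(\xi,a)\in\Sigma\times Q^+:\ \sigma(a)\tau(g(\xi))a^{-1}\in Y\}.$$

On this subspace, $\sigma(a)\in Y\cdot B\cdot\tau(g(\Sigma))^{-1}$. This product lies in finitely many Bruhat cells. Hence $\sigma(a)B$ lies in a fixed finite union $X'$ of Schubert varieties. By (F3),
$$\{a'\in Q^-:a'B\in X'\}\cong A\times(X'\cap U^-B/B),$$
which is locally compact and finite-dimensional. The fibre product is closed in the product of $\Sigma$ with this space. ∎

The same holds on $X_J$, because $q$ on $X$ is the base change of $q$ on $X_J$ along a cover.

Under extension by zero, $\mathcal K_J$ is the union of the categories $\mathsf D(K\backslash O_F)$ over finite lower sets $F\subset V_J$. Similarly $\mathcal R_J$ is the union of the $\mathsf D(G_{\mathbb R}\backslash R_F)$. So $\Upsilon_J=q_!p^*$ is defined. We omit $J$ when it is empty.

We say that an object is *supported on* a set of indices if its stalks vanish on all other orbits. We write $|_v$ for restriction to the orbit indexed by $v$. Base change gives two properties.

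**(P1)** If $\mathcal F\in\mathcal K$ is supported on a finite lower set $F$, so is $\Upsilon\mathcal F$. If $v$ is maximal in $F$, then $O_F\cap R_v=C_v$, and hence $(\Upsilon\mathcal F)|_v=\Upsilon^v(\mathcal F|_v)$.

**(P2)** The functors $\Upsilon,\Upsilon_J$ commute with $\pi_J^*$, with $\pi_{J*}=\pi_{J!}$, and with $\pi_J^!$, compatibly with the adjunctions. This holds because the squares formed by $p,q$ and $\pi_J$ are Cartesian, and $\pi_J$ is a bundle of compact complex manifolds. In particular $\pi_J^!$ is a shift of $\pi_J^*$.

## 6. Proof of Theorem B

### 6.1. Rank one

For a locally closed finite union of $K$-orbits with index set $b$, let $\Delta_b$ be extension by zero, and let $\nabla_b$ be the right adjoint of restriction. The object $\nabla_b\mathcal L$ is supported on the closure of the union and restricts to $\mathcal L$ on the union itself.

Removing one maximal index at a time shows that each object of $\mathcal K$ is a finite iterated extension of objects $\Delta_v\mathcal L$. It is also a finite iterated extension of objects $\nabla_v\mathcal L$.

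Let $b$ be an $s$-class of real or complex type, with top $v$, and let $\pi=\pi_s$. We regard $b$ both as a subset of $V$ and as the index of an orbit $O_b\subset X_s$. For $u\in b$, let $\rho_u:K\backslash O_u\to K\backslash O_b$ be the projection. Adjunction and base change give
$$\pi_*\nabla_u=\nabla_b\rho_{u*},\qquad \pi^!\nabla_b=\nabla_b\pi^!.$$
The lower orbits are closed in $\pi^{-1}(O_b)$, and $O_v$ is open there. So each $\mathcal M\in\mathsf D(K\backslash O_b)$ gives a triangle
$$\bigoplus_{u\in b\setminus\{v\}}\nabla_u\rho_u^!\mathcal M\longrightarrow\pi^!\nabla_b\mathcal M\longrightarrow\nabla_v\rho_v^*\mathcal M[2].\tag{2}$$

The proof of Lemma 2 gives local sections of the orbit maps over each piece of a line. Hence equivariant complexes are locally constant on these pieces.

**Lemma 9.** *Let $u$ be a lower member of $b$.*

(a) *$\rho_u$ is a covering of degree 1 or 2. Every $\mathcal M$ is a direct summand of $\rho_{u*}\rho_u^*\mathcal M$, and every $\mathcal L$ on $K\backslash O_u$ is a direct summand of $\rho_u^!\rho_{u*}\mathcal L$.*

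(b) *$\rho_{v*}$ preserves perfect stalks. In complex type, $\rho_v^*$ is an equivalence.*

(c) *For every $\mathcal L$ on $K\backslash O_v$, the object $\Upsilon\nabla_v\mathcal L$ vanishes on $R_u$.*

*Proof.* Let $x\in C_u$, $y=\pi(x)$ and $L=\pi^{-1}(y)$, with coordinate chosen so that $x=0$. The maps $O_u\to O_b$ and $C_u\to K_c\cdot y$ are proper and surjective. So Lemma 7(a) gives
$$K\backslash\pi^{-1}(O_b)=K_y\backslash L,\qquad K_c\backslash\pi^{-1}(K_c\cdot y)=K_{c,y}\backslash L .$$

The group $K_y$ is pro-algebraic: it is the $\theta$-fixed subgroup of the intersection of the parabolic stabilizing $y$ with its $\theta$-image. It is an extension of an algebraic group $H$ by a pro-unipotent group acting trivially on $L$. By (H), $\mathsf D(K_y\backslash L)=\mathsf D(H\backslash L)$, and likewise for the pieces of $L$ and for a point. So direct images here are the classical ones and can be computed on $L$.

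(a) The set $L\cap O_u$ has one or two points. The first splitting comes from the trace, since $2\in\Lambda^\times$. The second comes from the diagonal component of the fibre product of $\rho_u$ with itself.

(b) The fibre of $\rho_v$ is $\mathbb C$ or $\mathbb C^\times$, which gives the first claim. In complex type, $K_y$ is the stabilizer of $0$, and $K_{c,y}$ fixes both $0$ and $\infty$. By Lemma 7, restriction identifies both the source and the target of $\rho_v^*$ with $\mathsf D(BK_{c,y})$.

(c) By Theorem A for $X_s$, we have $R_b\cap\overline{O_b}=K_c\cdot y$. Hence $R_u\cap\overline{O_v}=K_c\cdot(L\cap R_u)$. If $L\cap R_u$ consists of two discs, both centres lie in $C_u$, so $K_{c,y}$ exchanges them. Therefore
$$K_c\backslash(R_u\cap\overline{O_v})=M\backslash\mathbb D,\qquad M=K_{c,x}.$$

By (1) and Lemma 7(b), the fibre of this stack over $x\in G_{\mathbb R}\backslash R_u$ is $M\backslash(\mathbb D\times G_{\mathbb R,x})\cong\mathbb D\times\mathbb R^m$. Thus
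$$(\Upsilon\nabla_v\mathcal L)_x\cong R\Gamma_c(\mathbb D,j_*\mathcal L')[-m],$$
where $j:\mathbb D\setminus\{0\}\to\mathbb D$ is the inclusion and $\mathcal L'$ is locally constant. Push forward along a proper radial map $\mathbb D\to[0,1)$. The result is a constant complex on $[0,1)$, whose compactly supported cohomology is zero. ∎

### 6.2. The image of a $*$-extension

**Proposition 10.** *$\Upsilon\nabla_v\mathcal L$ is the extension by zero of $\Upsilon^v\mathcal L$ from $R_v$.*

*Proof.* By (P1), it suffices to show that $\mathcal G=\Upsilon\nabla_v\mathcal L$ vanishes on $R_u$ for all $u<v$. Induct on $d(v)$.

Let $s$ be any descent of $v$, with class $b$ and lower member $v'$. By Lemma 9(a), $\nabla_b\mathcal M$ is a summand of $\pi_{s*}\nabla_{v'}\rho_{v'}^*\mathcal M$. By induction and (P2),
$$\Upsilon_s\nabla_b\mathcal M\ \text{ is supported on } b,\ \text{ for every }\mathcal M.\tag{3}$$

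Suppose $v$ has a complex descent $s$. By Lemma 9(b), write $\mathcal L=\rho_v^*\mathcal M[2]$. Apply $\Upsilon$ to (2). Induction and (3) show that $\mathcal G$ is supported on $\{v,v'\}$. It vanishes on $R_{v'}$ by Lemma 9(c).

Suppose $v$ has no complex descent. If the claim fails, choose $u<v$ with $\mathcal G|_u\ne0$ and $d(u)$ maximal. By Lemma 5, choose a descent $s$ of $v$ that is an ascent of $u$. Let $u^+$ be the top of the $s$-class of $u$. Lemma 9(c) gives $u^+\neq v$, so $\mathcal G|_{u^+}=0$ by maximality and (P1).

Let $L$ be the $s$-line through a point of $C_u$. By (3), the object $\pi_{s*}\mathcal G=\Upsilon_s\nabla_b\rho_{v*}\mathcal L$ vanishes at $\pi_s(L)$. So $R\Gamma(L,\mathcal G)=0$.

On the other hand, $\mathcal G|_L$ is extended by zero from one or two open 2-cells, and is constant on each. So $R\Gamma(L,\mathcal G)$ has a shift of the nonzero stalk of $\mathcal G|_u$ as a direct summand. This is a contradiction. ∎

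### 6.3. Full faithfulness

For $\mathcal F,\mathcal G\in\mathcal K_J$, put
$$E_J(\mathcal F,\mathcal G)=\operatorname{cone}\big(\mathrm{RHom}(\mathcal F,\mathcal G)\to\mathrm{RHom}(\Upsilon_J\mathcal F,\Upsilon_J\mathcal G)\big).$$
This is exact in both variables. By (P2),
$$E(\pi_J^*\mathcal F,\mathcal G)\cong E_J(\mathcal F,\pi_{J*}\mathcal G),\qquad E_J(\pi_{J*}\mathcal F,\mathcal G)\cong E(\mathcal F,\pi_J^!\mathcal G).\tag{4}$$

**Proposition 11.** *$E=0$.*

*Proof.* We first show that
$$E(\Delta_v\mathcal L,\nabla_u\mathcal L')=0\quad\text{unless }u<v.\tag{5}$$
If $u\not<v$, then $u$ is maximal in $F=I(u)\cup I(v)$, so $R_u$ is closed in $R_F$. By adjunction and Proposition 10, both Hom complexes are computed after restricting to the orbits indexed by $u$. By (P1), the map between them is induced by the equivalence $\Upsilon^u$. This proves (5).

Now we prove $E(\Delta_v\mathcal L,-)=0$ by induction on $d(v)$. Let $s$ be any descent of $v$, with class $b$ and lower member $v'$. The object $\Delta_b\mathcal M$ is a summand of $\pi_{s*}\Delta_{v'}\rho_{v'}^*\mathcal M$. So induction and (4) give
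$$E_s(\Delta_b\mathcal M,-)=0\quad\text{for every }\mathcal M.\tag{6}$$

Suppose $v$ has a complex descent $s$. Write $\mathcal L=\rho_v^*\mathcal M$, and consider the triangle
$$\Delta_v\mathcal L\to\pi_s^*\Delta_b\mathcal M\to\Delta_{v'}\rho_{v'}^*\mathcal M .$$
With the middle term as first argument, $E$ vanishes by (4) and (6). With the last term it vanishes by induction. So $E(\Delta_v\mathcal L,-)=0$.

Suppose $v$ has no complex descent, and put $\mathcal F=\Delta_v\mathcal L$. If $E(\mathcal F,-)\neq0$, then $E(\mathcal F,\nabla_u\mathcal L')\ne0$ for some $u$ and $\mathcal L'$. By (5) we have $u<v$, so we may take $d(u)$ maximal. Choose $s$ by Lemma 5. Since $\pi_{s*}\mathcal F$ is supported on the $s$-class of $v$, (4) and (6) give
$$E(\mathcal F,\pi_s^!\pi_{s*}\nabla_u\mathcal L')=0 .$$

Apply $E(\mathcal F,-)$ to the triangle (2) for the $s$-class of $u$, with $\mathcal M=\rho_{u*}\mathcal L'$. The middle term gives zero, as just shown. The last term gives zero by maximality of $d(u)$. Hence $E(\mathcal F,\nabla_u\rho_u^!\rho_{u*}\mathcal L')=0$. By Lemma 9(a), $E(\mathcal F,\nabla_u\mathcal L')=0$, a contradiction.

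The objects $\Delta_v\mathcal L$ generate $\mathcal K$ under finite extensions, so $E=0$. ∎

### 6.4. End of the proof

**The equivalence on $X$.** By Proposition 11, $\Upsilon$ is fully faithful. By Proposition 10 and Lemma 7(c), its image contains every extension by zero from a single orbit. Hence it is an equivalence $\mathsf D(K\backslash O_F)\to\mathsf D(G_{\mathbb R}\backslash R_F)$ for every finite lower set $F\subset V$.

**The equivalence on $X_J$.** Fix a finite lower set $F\subset V_J$. The right adjoint $\pi_J^!$ of $\pi_{J*}$ is conservative. So the image of $\pi_{J*}$ generates both $\mathsf D(K\backslash O_F)$ and $\mathsf D(G_{\mathbb R}\backslash R_F)$ under colimits.

The functor $E_J(-,\mathcal G)$ takes colimits to limits, and it vanishes on this image by (4). Thus $\Upsilon_J$ is fully faithful. Its image is closed under colimits and contains the generators by (P2). So it is an equivalence for each $F$.

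For $b\in V_J$, apply this to $\{a\le b\}$ and $\{a<b\}$. The equivalence matches the right orthogonals of the smaller categories inside the larger ones. These consist of the $*$-extensions from $O_b$ and the extensions by zero from $R_b$, respectively.

**Constructibility.** We show by induction on $d(v)$ that $\nabla_v$ preserves perfect stalks. The functor $\pi_{s*}$ does so, by the description of lines. For a descent $s$ of $v$ with class $b$, Lemma 9(a) and induction then show that $\nabla_b$ on $X_s$ does so. If $v$ has a complex descent, the claim follows from (2) and Lemma 9(b).

Otherwise, let $\mathcal L$ have perfect stalks, and suppose $\nabla_v\mathcal L$ has a non-perfect stalk at some $u<v$. Take $d(u)$ maximal, and choose $s$ by Lemma 5. The object $\pi_{s*}\nabla_v\mathcal L=\nabla_b\rho_{v*}\mathcal L$ has perfect stalks. So on the $s$-line through a point of $C_u$, the total cohomology is perfect. The stalks on the open piece of that line are perfect by maximality. By excision, so are the stalks at the remaining one or two points. This is a contradiction.

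Thus the constructible objects of $\mathcal K$ are exactly the finite iterated extensions of objects $\nabla_v\mathcal L$ with $\mathcal L$ constructible. By Proposition 10 and Lemma 7(c), $\Upsilon$ matches them with the constructible objects of $\mathcal R$. On $X_J$, constructibility can be tested after applying $\pi_J^*$. This completes the proof of Theorem B. ∎

## References

- [C] T.-H. Chen, *Geometric Langlands on the twistor $\mathbb P^1$ and relative derived Satake*, arXiv:2612.00877.
- [CN] T.-H. Chen, D. Nadler, *Affine Matsuki correspondence for sheaves*, arXiv:1805.06514; *Real groups, symmetric varieties and Langlands duality*, arXiv:2403.13995.
- [CY1] T.-H. Chen, L. Yi, *Matsuki duality for loop groups*, arXiv:2604.15712.
- [CY2] T.-H. Chen, L. Yi, *Singularities of orbit closures in loop spaces of symmetric varieties*, I and II, arXiv:2310.20006 and arXiv:2609.39079.
- [GHM] R. Gramlich (Köhl), M. Horn, B. Mühlherr, *Abstract involutions of algebraic groups and of Kac–Moody groups*, arXiv:0905.1280.
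- [HKM] T. Hartnick, R. Köhl, A. Mars, *On topological twin buildings and topological split Kac–Moody groups*, arXiv:1201.3562.
- [HM] C. Heyer, L. Mann, *6-functor formalisms and smooth representations*, arXiv:2410.13038.
- [KP] V. Kac, D. Peterson, *Regular functions on certain infinite-dimensional groups*, Progr. Math. 36 (1983); *Defining relations of certain infinite-dimensional groups*, Astérisque, hors série (1985).
- [Ku] S. Kumar, *Kac–Moody groups, their flag varieties and representation theory*, Birkhäuser, 2002.
- [M] T. Matsuki, *The orbits of affine symmetric spaces under the action of minimal parabolic subgroups*, J. Math. Soc. Japan 31 (1979); *Closure relations for orbits on affine symmetric spaces under the action of parabolic subgroups. Intersections of associated orbits*, Hiroshima Math. J. 18 (1988).
- [MUV] I. Mirković, T. Uzawa, K. Vilonen, *Matsuki correspondence for sheaves*, Invent. Math. 109 (1992).
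- [N] D. Nadler, *Matsuki correspondence for the affine Grassmannian*, Duke Math. J. 124 (2004), arXiv:math/0301091.
- [PS] A. Pressley, G. Segal, *Loop groups*, Oxford University Press, 1986.
- [RS] R. W. Richardson, T. A. Springer, *The Bruhat order on symmetric varieties*, Geom. Dedicata 35 (1990).
- [Sp] T. A. Springer, *Some results on algebraic groups with involutions*, Adv. Stud. Pure Math. 6 (1985).
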